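\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\n}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ew}{\mathbb{E}}
\newcommand{\bV}{\bar V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lip}{\operatorname{lip}}

\title{A Harris-type criterion and a sharp threshold for the exponential ergodicity of piecewise-deterministic Markov processes with switching flows}
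\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We consider piecewise-deterministic Markov processes on a Polish space that follow finitely many Lipschitz semiflows and jump with a bounded, possibly state-dependent intensity. Given a Lyapunov function, we characterize exponential contractivity in a H\"older--Wasserstein distance, a property which implies exponential ergodicity in the bounded-Lipschitz distance. No contraction on average has to be assumed. It is necessary and sufficient that, near one accessible point, distances can be contracted exponentially with positive probability. The optimal rate is a Lyapunov exponent of the stationary distribution. If the Lyapunov function has compact sublevel sets, the criterion reduces to uniqueness of that distribution and negativity of its exponent. We also obtain explicit conditions. They extend a theorem of Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko to the exact range of parameters in which it can hold, and they dispense with several of its hypotheses.
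\end{abstract}

\section{Introduction}
A piecewise-deterministic Markov process (PDMP), in the sense of Davis \cite{davis}, moves along a flow and is random only through its jumps. Such processes describe, for example, gene expression, storage systems and network traffic. Their laws may remain singular with respect to the equilibrium at all times, so convergence is often measured in a distance weaker than total variation.

The processes considered here live on $X=Y\times I$, where $(Y,\rho_Y)$ is a Polish metric space and $I$ is finite. While the second coordinate equals $i$, the first one follows a semiflow $S_i$. At the rings of a Poisson clock with rate $\lambda$, the state is redrawn from a stochastic kernel. We write $\Psi$ for the process and $\Phi$ for the chain of its states right after the rings. In the basic case, the position jumps according to a kernel $J$ on $Y$, and the index changes according to a stochastic matrix $[\pi_{ij}]$.

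For this case, Czapla, Horbacz and Wojew\'odka-\'Sci\k{a}\.zko \cite[Theorem 6.1]{chw} give a criterion for the exponential ergodicity of $\Phi$ and $\Psi$ in the bounded-Lipschitz distance. (We use the numbering of the arXiv version of November 2020.) They assume that $S_i(t,\cdot)$ has Lipschitz constant $Le^{\alpha t}$, that a partial coupling of $J$ multiplies mean distances by at most $\tilde a$, and that
\begin{equation}\label{e:old}
\tilde aL+\alpha/\lambda<1.
\end{equation}
They also require, among other things, a bound on the distance between different semiflows and a positive column in $[\pi_{ij}]$. For state-dependent intensities, the post-jump chain is treated in \cite{ck}. Existence and uniqueness of a stationary distribution of $\Psi$ are proved in \cite{cz}, where exponential ergodicity is left for later work.

Switching without jumps of the position is studied in \cite{blmz,ch}. For state-dependent rates, the criteria of \cite{ch} rest on worst-case bounds for those rates. Among general results, the weak Harris theorem \cite{hms} requires mean contraction for all nearby pairs of points. Qin and Hobert \cite{qh} allow expansion wherever the drift of a Lyapunov function compensates for it, but need mean contraction elsewhere. Barrientos and Malicet \cite{bm} obtain quasi-compactness on H\"older functions from the negativity of the Lyapunov exponents of all stationary measures, for i.i.d.\ Lipschitz maps of a compact space.

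Our goal is to replace mean contraction by a condition that is both necessary and sufficient. The property that we characterize is \emph{exponential contractivity} (Definition \ref{d:growth}). It implies exponential ergodicity, and for a bounded Lyapunov function it is a spectral gap on a space of H\"older functions. We proceed as follows.
\begin{enumerate}[label=(\Roman*)]
\item For a general Markov semigroup, we show that exponential contraction with \emph{any} positive probability on a sublevel set of the Lyapunov function improves itself to contraction in the mean of a small power of the distance (Theorem \ref{t:harris}). Apart from this, distances only have to grow at most exponentially.
\item For $\Psi$ and $\Phi$, we localize this condition near a single point and express it through a Lyapunov exponent, which turns out to be the optimal rate. This is the main result (Theorem \ref{t:main}). It involves no smallness condition on any Lipschitz constant.
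\item Under explicit inequalities, which allow state-dependent intensities and switching probabilities, we characterize exponential ergodicity itself (Theorem \ref{t:expl}).
\item For the model of \cite{chw}, we replace \eqref{e:old} by
\begin{equation}\label{e:new}
\Lambda:=\sum_{i\in I}\nu_i\big(\alpha_i+\lambda\ln(\tilde aL_i)\big)<0,
\end{equation}
where $\nu$ is the invariant vector of $[\pi_{ij}]$ and each semiflow has its own constants (Corollary \ref{c:chw}). For every choice of parameters with $\Lambda\ge0$ there is a counterexample (Example \ref{x:sharp}).
\end{enumerate}

Several of our tools are known. Small powers of the distance are used in \cite{df,blmz,ch}, products of a distance and a Lyapunov function in \cite{hms,qh}, and substochastic couplings in \cite{hairer,ks,chw}. To our knowledge, the self-improvement in step (I) is new. We do not treat unbounded intensities. Nor do we characterize plain exponential ergodicity outside the class in (III); Example \ref{x:scale} shows that the natural candidate for such a characterization is false.

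Section \ref{s:prel} fixes the notation, and Section \ref{s:model} describes the model. Steps (I) and (II) occupy Sections \ref{s:harris} and \ref{s:main}. Section \ref{s:expl} contains steps (III) and (IV), together with an application to jumps given by iterated function systems.

\section{Preliminaries}\label{s:prel}
Let $(E,\rho)$ be a complete separable metric space with $\rho\le1$, and let $B(x,r)$ denote its open balls. We write $\ip f\mu=\int f\,d\mu$. A \emph{subcoupling} of two probability measures is a measure on $E^2$ whose marginals are dominated by them. Adding the normalized product of the two remainders turns it into a coupling.

For $q\in(0,1]$ and a finite signed measure $\mu$ of total mass zero, put
$$[f]_q:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(x,y)^q},\qquad \|\mu\|_q:=\sup\{\ip f\mu:[f]_q\le1\}.$$
Since $\rho^q$ is a metric, the Kantorovich--Rubinstein theorem \cite[Theorem 5.10]{villani} gives
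\begin{equation}\label{e:kr}
\|\mu-\nu\|_q=\min\{\ip{\rho^q}\Gamma:\ \Gamma\text{ has marginals }\mu,\nu\}
\end{equation}
for non-negative measures of equal finite mass. The bounded-Lipschitz (Fortet--Mourier) distance is $d_{FM}(\mu,\nu):=\|\mu-\nu\|_1\le\|\mu-\nu\|_q$. It is a complete metric for the weak convergence of probability measures.

Let $\{T_t\}_{t\in\T}$ be a semigroup of stochastic kernels on $E$, where $\T=\n_0$ or $\T=\R_+$. Define
\begin{align*}
D_q(t;x,y)&:=\|\delta_xT_t-\delta_yT_t\|_q^{1/q},\\
\Pi(t;x,y;r)&:=\max\{\Gamma(\rho\le r):\ \Gamma\text{ is a coupling of }\delta_xT_t,\ \delta_yT_t\}.
\end{align*}
Thus $D_q$ is the least possible $L^q$-norm of the distance, and it is non-decreasing in $q$. For a stochastic kernel and a non-negative lower semicontinuous cost, optimal couplings can be chosen so that they form a stochastic kernel on $E^2$ \cite[Theorem 1.1]{zhang}. We apply this to the costs $\rho^q$ and $\mathbf 1_{\{\rho>r\}}$. For every coupling $\Gamma$ of $\delta_xT_s$ and $\delta_yT_s$, it yields
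\begin{align}
D_q(s+t;x,y)^q&\le\int D_q(t;u,v)^q\,\Gamma(du,dv),\label{e:glueD}\\
\Pi(s+t;x,y;r)&\ge\int\Pi(t;u,v;r)\,\Gamma(du,dv).\label{e:glueP}
\end{align}

A \emph{Lyapunov function} is a continuous $V:E\to[1,\infty)$ such that, for some $b\ge1$ and $\beta>0$,
$$T_tV\le b(e^{-\beta t}V+1)\quad\text{for all }t\in\T.$$
Given such a function, put $\bV(x,y):=V(x)+V(y)$ and $K_R:=\{\bV\le R\}\subset E^2$. Every coupling $\Gamma$ of $\delta_xT_t$ and $\delta_yT_t$ satisfies
\begin{equation}\label{e:lyap}
\ip\bV\Gamma\le b\big(e^{-\beta t}\bV(x,y)+2\big).
\end{equation}

\begin{df}[cf.\ \cite{chw}]
The semigroup is \emph{$V$-exponentially ergodic} if it has a unique invariant probability measure $\mu_*$, this measure integrates $V$, and there is $\gamma>0$ such that $\sup_te^{\gamma t}d_{FM}(\mu T_t,\mu_*)<\infty$ for every probability measure $\mu$ that integrates $V$.
\end{df}

\begin{df}\label{d:growth}
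A number $\theta\in\R$ is a \emph{growth bound} if there are $q\in(0,1]$, $\kappa\ge0$ and $C\ge1$ such that
\begin{equation}\label{e:growth}
D_q(t;x,y)\le Ce^{\theta t}\rho(x,y)\bV(x,y)^\kappa\quad\text{for all }t\in\T,\ x,y\in E.
\end{equation}
Let $\omega\in[-\infty,\infty]$ be the infimum of all growth bounds. The semigroup is \emph{exponentially contractive} if $\omega<0$.
\end{df}

\begin{lem}\label{l:erg}
Let $V$ be a Lyapunov function. If $\omega<0$, then the semigroup is $V$-exponentially ergodic. If it is $V$-exponentially ergodic, then for some $C,\gamma>0$
\begin{equation}\label{e:unif}
d_{FM}(\delta_xT_t,\mu_*)\le CV(x)e^{-\gamma t}\quad\text{for all }t\in\T,\ x\in E.
\end{equation}
\end{lem}
\begin{proof}
Take $\theta<0$ in \eqref{e:growth}, and lower $q$ so that $\kappa q\le1$. Then each $T_t$ is Feller, and integration against $\mu\otimes\nu$ gives
$$d_{FM}(\mu T_t,\nu T_t)\le Ce^{q\theta t}\ip V{\mu+\nu}.$$
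With $\mu=\delta_x$ and $\nu=\delta_xT_s$, this shows that $\delta_xT_t$ is Cauchy as $t\to\infty$. Its limit $\mu_*$ is invariant by the Feller property, and $\ip V{\mu_*}\le b$ by lower semicontinuity. Taking $\nu=\mu_*$ gives the exponential rate. By dominated convergence, $\mu T_t\to\mu_*$ weakly for every probability measure $\mu$, so $\mu_*$ is unique.

For the second claim, consider the Banach space of signed measures with norm $\ip V{|\mu|}$. The continuous functionals $\mu\mapsto e^{\gamma t}\ip f{\mu T_t-\mu(E)\mu_*}$, indexed by $t\in\T$ and $[f]_1\le1$, are pointwise bounded, by the Jordan decomposition. The Banach--Steinhaus theorem gives \eqref{e:unif}.
\end{proof}

\section{The model and the standing assumptions}\label{s:model}
Let $(Y,\rho_Y)$ be complete and separable, and let $I$ be finite. We equip $X=Y\times I$ with
$$\rho((y,i),(y',i')):=\min\{1,\ \rho_Y(y,y')+\mathbf 1_{\{i\ne i'\}}\}.$$
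In \cite{chw} the indicator carries a large weight $c$. All weights $c>0$ give Lipschitz equivalent metrics, so the choice does not affect our results.

Let $S_i:\R_+\times Y\to Y$, $i\in I$, be jointly continuous semiflows, and write $S_t(y,i):=(S_i(t,y),i)$. Fix $\lambda>0$ and a stochastic kernel $W$ on $X$. The process $\Psi$ follows $S_t$ between the rings of a Poisson clock $N(t)$ with rate $\lambda$. At a ring, it moves from its current state $x$ to a state with law $W(x,\cdot)$. We denote its semigroup by $\{P_t\}$. The chain $\Phi$ of the states right after the rings has the transition law
$$P(x,\cdot)=\int_0^\infty\lambda e^{-\lambda t}W(S_tx,\cdot)\,dt.$$
Since $W$ may leave the state unchanged with a state-dependent probability, $\Psi$ can have any bounded jump intensity. We use two assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{h1} There are $L_i\ge1$ and $\alpha_i\in\R$ such that $\rho_Y(S_i(t,y),S_i(t,y'))\le L_ie^{\alpha_it}\rho_Y(y,y')$ for all $i,t,y,y'$.
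\item\label{h2} There are $p\in(0,1]$ and $M\ge1$ such that $\|\delta_xW-\delta_{x'}W\|_p^{1/p}\le M\rho(x,x')$ for all $x,x'$.
\end{enumerate}

\begin{lem}\label{l:reg}
Under \ref{h1} and \ref{h2}, there are $p_0\in(0,p]$, $C_0\ge1$ and $\theta_0\ge0$ such that both $\{P_t\}$ and $\{P^n\}$ satisfy
\begin{equation}\label{e:reg}
D_{p_0}(t;x,x')\le C_0e^{\theta_0t}\rho(x,x')\quad\text{for all }t,x,x'.
\end{equation}
In particular, both semigroups are Feller.
\end{lem}
\begin{proof}
Put $L:=\max_iL_i$ and $\alpha:=\max_i\alpha_i\vee0$. Condition \ref{h2} persists when $p$ is lowered, so we may assume that $p\alpha<\lambda$. We have $[f\circ S_t]_p\le(Le^{\alpha t})^p[f]_p$ and $[Wf]_p\le M^p[f]_p$. Conditioning on the clock gives
$$[P_tf]_p\le(Le^{\alpha t})^pe^{\lambda t((LM)^p-1)}[f]_p,\qquad [Pf]_p\le\frac{\lambda(LM)^p}{\lambda-p\alpha}[f]_p.$$
These bounds imply \eqref{e:reg}.
\end{proof}

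\begin{rem}
We treat $\Psi$ directly, because its ergodicity does not follow from that of $\Phi$. Take $Y=\R/\mathbb Z$, the single flow $S(t,y)=y+t$, and jumps that do nothing. Then $\Phi$ satisfies Doeblin's condition, whereas $\Psi$ is a rotation. This also shows that the transfer result \cite[Theorem 5.1]{chw}, in the version cited, needs a stronger notion of coupling. Condition (5.1) there prescribes the laws of the new state and of the holding time only separately, so the example meets all the hypotheses (with $\tilde a=1/2$, $L=1$, $\alpha=0$). We do not use that result.
\end{rem}

\section{A coupling argument based on contraction with positive probability}\label{s:harris}
In this section $\{T_t\}$ is any Markov semigroup on $E$ with a Lyapunov function $V$.

\begin{df}
Let $\gamma>0$. A set $U\subset E^2$ is \emph{$\gamma$-contracting} if
\begin{equation}\label{e:contr}
\limsup_{t\to\infty}\ \inf_{(x,y)\in U}\Pi\big(t;x,y;e^{-\gamma t}\rho(x,y)\big)>0.
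\end{equation}
It is \emph{contracting} if this holds for some $\gamma>0$.
\end{df}
The couplings in \eqref{e:contr} need not be Markovian or consistent in time. Nothing is required of the mass that they fail to contract.

\begin{thm}\label{t:harris}
If $\omega<\infty$ and $K_{4b}$ is $\gamma$-contracting, then $\omega\le-\gamma$. Conversely, if $\omega<-\gamma<0$, then every $K_R$ is $\gamma$-contracting.
\end{thm}

The idea is that $\|\cdot\|_q$ is a norm. Once the contracted mass has been removed, the rest can therefore be coupled afresh at the growth rate already known. For small exponents the two rates average, which gives a better growth bound, and the argument can be repeated.

\begin{proof}
The converse follows from Markov's inequality. For the first claim put $R:=4b$. Fix $\varepsilon\in(0,1)$ and an unbounded set $\mathcal T\subset\T$ such that the infimum in \eqref{e:contr}, for $U=K_R$, is at least $\varepsilon$ at all times in $\mathcal T$.

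Let $\theta>-\gamma$ be a growth bound, with constants $q,\kappa,C$. Put
$$\Delta:=\varepsilon(\theta+\gamma)/2,\qquad\theta_1:=\theta-\Delta.$$
We shall show that $\theta_1$ is a growth bound. Since $\theta_1+\gamma=(1-\varepsilon/2)(\theta+\gamma)$ and $\varepsilon$ does not depend on $\theta$, iteration then gives $\omega\le-\gamma$.

\emph{Step 1: constants.} Let $\kappa_1:=\kappa+\Delta/\beta$ and $H:=CR^\kappa(2/(1-\varepsilon))^{1/q}$. Choose, in this order, a number $k\ge\kappa_1$, a time $m\in\mathcal T$ with $m\ge\max\{1,\beta^{-1}\ln R\}$, and an exponent $0<s\le\min\{q,1/k\}$, so that
\begin{gather}
Ce^\Delta(3b)^k\le R^{k-\kappa_1},\label{e:k}\\
2H(3b)^k\le e^{\Delta m},\label{e:m}\\
\big(\varepsilon e^{-s\gamma m}+(1-\varepsilon)e^{s\theta m}\big)^{1/s}\le2e^{(\theta-2\Delta)m}.\label{e:s}
\end{gather}
The first choice is possible because $R>3b$. The last one is possible because, as $s\to0$, the left-hand side tends to $e^{((1-\varepsilon)\theta-\varepsilon\gamma)m}=e^{(\theta-2\Delta)m}$. Define
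$$G:=\rho\bV^k,\qquad\sigma(x,y):=\begin{cases}m&\text{if }(x,y)\in K_R,\\ \lceil\beta^{-1}\ln\bV(x,y)\rceil&\text{otherwise.}\end{cases}$$
Note that $\sigma\ge1$ and $e^{-\beta\sigma}\bV\le1$.

\emph{Step 2: one block.} Fix $(x,y)$, and write $\sigma=\sigma(x,y)$ and $d=\rho(x,y)$. We claim that some coupling $\Gamma$ of $\delta_xT_\sigma$ and $\delta_yT_\sigma$ satisfies
\begin{equation}\label{e:block}
\|G\|_{L^{s/2}(\Gamma)}\le e^{\theta_1\sigma}G(x,y).
\end{equation}
Every such coupling has $\ip\bV\Gamma\le3b$, by \eqref{e:lyap}. Since $ks\le1$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{e:cs}
\|G\|_{L^{s/2}(\Gamma)}\le(3b)^k\|\rho\|_{L^s(\Gamma)}.
\end{equation}

Suppose that $(x,y)\notin K_R$, and let $\Gamma$ be optimal for $\rho^q$. Since $e^{\Delta\sigma}\le e^\Delta\bV(x,y)^{\Delta/\beta}$,
$$\|\rho\|_{L^s(\Gamma)}\le Ce^{\theta\sigma}d\,\bV(x,y)^\kappa\le Ce^\Delta e^{\theta_1\sigma}d\,\bV(x,y)^{\kappa_1}.$$
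Now \eqref{e:block} follows from \eqref{e:cs}, \eqref{e:k} and $\bV(x,y)>R$.

Suppose that $(x,y)\in K_R$. There is a subcoupling $\Gamma'$ of $\delta_xT_m$ and $\delta_yT_m$ that has mass exactly $\varepsilon$ and is concentrated on $\{\rho\le e^{-\gamma m}d\}$. Let $\mu',\nu'$ be its marginals. The measures $\mu'':=\delta_xT_m-\mu'$ and $\nu'':=\delta_yT_m-\nu'$ are non-negative and have mass $1-\varepsilon$. By the triangle inequality and $\theta>-\gamma$,
$$\|\mu''-\nu''\|_q\le(CR^\kappa e^{\theta m}d)^q+\varepsilon(e^{-\gamma m}d)^q\le(1-\varepsilon)(He^{\theta m}d)^q.$$
By \eqref{e:kr} and Jensen's inequality, some measure $\Gamma''$ with marginals $\mu'',\nu''$ satisfies $\ip{\rho^s}{\Gamma''}\le(1-\varepsilon)(He^{\theta m}d)^s$. For $\Gamma:=\Gamma'+\Gamma''$, we obtain from $H\ge1$ and \eqref{e:s} that
$$\|\rho\|_{L^s(\Gamma)}\le2He^{(\theta-2\Delta)m}d.$$
Now \eqref{e:block} follows from \eqref{e:cs}, \eqref{e:m} and $d\le G(x,y)$.

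\emph{Step 3: all times.} We show by induction on $\lfloor t\rfloor$ that, for all $x,y$,
\begin{equation}\label{e:ind}
D_{s/2}(t;x,y)\le Ce^{\Delta m}e^{\theta_1t}G(x,y).
\end{equation}
If $t<\sigma(x,y)$, then $e^{\Delta t}\le e^{\Delta m}\bV(x,y)^{\Delta/\beta}$, and \eqref{e:ind} follows from \eqref{e:growth}. This covers all $t<1$. If $t\ge\sigma=\sigma(x,y)$, we apply \eqref{e:glueD} to the coupling from Step 2 and use the induction hypothesis at time $t-\sigma\le t-1$. This gives
$$D_{s/2}(t;x,y)\le Ce^{\Delta m}e^{\theta_1(t-\sigma)}\|G\|_{L^{s/2}(\Gamma)}\le Ce^{\Delta m}e^{\theta_1t}G(x,y).$$
Hence $\theta_1$ is a growth bound.
\end{proof}

By \eqref{e:unif}, condition \eqref{e:contr} for $U=K_R$ \emph{without} the factor $\rho(x,y)$ is necessary for exponential ergodicity. It is not sufficient, even for a Lipschitz kernel on a compact space.

\begin{ex}\label{x:scale}
Let $E=\{0\}\cup\{2^{-k}:k\in\n_0\}$, $V\equiv1$ and $a\in(0,1]$. Consider the chain that sends $0$ and $1$ to $0$ and doubles every other point, with one exception. If $k\in\{1,2,4,\dots\}$, then $2^{-k}$ is sent to $0$ with probability $a$, and is doubled otherwise. For $x>y$ we have $x-y\ge x/2$, and both images lie in $[0,2x]$. Hence $\omega\le\ln4$.

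From $2^{-k}$ with $2^j\le k<2^{j+1}$, the chain reaches $2^{-2^j}$ in fewer than $2^j$ steps. So, from any point and with probability at least $a$, its position is at most $2^{-n}$ at every time $n$. Consequently $\Pi(n;x,y;2^{-n})\ge a^2$ for all $n,x,y$.

Let $a=1/2$. The chain started at $2^{-n}$ is at $1$ at time $n$ with probability at least $1/(2n)$. This violates \eqref{e:unif}, so the chain is not exponentially ergodic. For $a=1$ it is exponentially ergodic, but $\omega\ge\ln2$, because it has arbitrarily long runs of doublings. Thus exponential contractivity is strictly stronger than exponential ergodicity.
\end{ex}

\section{Necessary and sufficient conditions for exponential contractivity}\label{s:main}
Throughout this section we assume \ref{h1} and \ref{h2}, and $\{T_t\}$ is either $\{P_t\}$ or $\{P^n\}$. We also assume that it has a Lyapunov function $V$. The letters $x,y,u,v,z$ denote points of $X$.

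\subsection{The main result}
Call $x_0\in X$ \emph{accessible} if, for all $r,R>0$, there is $t\in\T$ with $\inf_{V(x)\le R}T_t(x,B(x_0,r))>0$.

For $t>0$ and $q\in(0,p_0]$, put
$$\ell^{\,r}_{t,q}(x):=\sup_{\substack{u,v\in B(x,r)\\u\ne v}}\ln\frac{D_q(t;u,v)}{\rho(u,v)},\qquad\ell_{t,q}:=\lim_{r\downarrow0}\ell^{\,r}_{t,q},$$
where $\sup\emptyset=-\infty$. The functions $\ell^{\,r}_{t,q}$ are lower semicontinuous, and they are bounded above by \eqref{e:reg}. The \emph{exponent} of an invariant probability measure $\mu$ is
$$\chi(\mu):=\inf\big\{t^{-1}\ip{\ell_{t,q}}\mu:\ t\in\T\setminus\{0\},\ q\in(0,p_0]\big\}.$$
Up to sign, this is a logarithmic, averaged form of Ollivier's coarse Ricci curvature \cite{oll}. Proposition \ref{p:ifs} compares it with the usual top Lyapunov exponent.

\begin{thm}\label{t:main}
The following conditions are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
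\item $\{T_t\}$ is exponentially contractive;
\item every set $K_R$ is contracting;
\item some accessible point has a neighbourhood $O$ such that $O\times O$ is contracting;
\item there is an invariant probability measure $\mu$ with $\chi(\mu)<0$ whose support consists of accessible points.
\end{enumerate}
If $T_t=P_t$ and the sublevel sets of $V$ are compact, they are also equivalent to:
\begin{enumerate}[label=\textnormal{(\alph*)},start=5]
\item there is exactly one invariant probability measure, and its exponent is negative.
\end{enumerate}
When \textnormal{(a)--(d)} hold, $\{T_t\}$ is $V$-exponentially ergodic and $\omega=\chi(\mu_*)$.
\end{thm}

Compactness cannot be omitted in (e). On a countable set with the discrete metric and $V\equiv1$, every exponent equals $-\infty$, while positive recurrence does not imply exponential convergence.

\subsection{Proof of Theorem \ref{t:main}}
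The first lemma transfers contraction from a set of nearby pairs to the pairs that can reach it.

\begin{lem}\label{l:loc}
Let $A\subset X$ be Borel, let $r\in(0,1]$, and suppose that $U:=\{(u,v):u\in A,\ \rho(u,v)\le r\}$ is $\gamma$-contracting. Let $K\subset X^2$, $\eta\in(0,1]$ and $s_0\in\T$. Suppose that for each $(x,y)\in K$ there are $s\le s_0$ and a coupling of $\delta_xT_s$ and $\delta_yT_s$ that gives $U$ mass at least $\eta$. Then $K$ is $\gamma'$-contracting for every $\gamma'\in(0,\gamma)$.
\end{lem}
\begin{proof}
By \eqref{e:reg} and Markov's inequality, there is $H\ge1$ such that
\begin{equation}\label{e:short}
\Pi(t;u,v;H\rho(u,v))\ge1-\eta/2\quad\text{for all }t\le s_0\text{ and }u,v\in X.
\end{equation}
Fix $(x,y)\in K$ and its time $s$. Put $d:=\rho(x,y)$ and $U':=U\cap\{\rho\le Hd/r\}$. Some coupling at time $s$ gives $U'$ mass at least $\eta/2$. Indeed, if $Hd>r$, then $U'=U$. If $Hd\le r$, the coupling from \eqref{e:short} works, because $T_s(x,A)\ge\eta$.

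Let $m$ be a time at which the infimum in \eqref{e:contr} is at least $\varepsilon>0$. Apply \eqref{e:glueP} over a time $m$, and then, using \eqref{e:short}, over the time $s_0-s$. We get
$$\Pi\big(s_0+m;x,y;H^2r^{-1}e^{-\gamma m}d\big)\ge\varepsilon\eta/4.$$
For a fixed $\varepsilon$, the time $m$ can be arbitrarily large, which proves the claim.
\end{proof}

The second lemma is a counterpart, for kernels, of the local contraction theorem for random maps with a negative exponent; see \cite{bm}.

\begin{lem}\label{l:ball}
Let $\mu$ be an invariant probability measure, and let $0<\gamma<-\chi(\mu)$. Then $O\times O$ is $\gamma$-contracting for some ball $O$ centred at a point of $\supp\mu$.
\end{lem}
\begin{proof}
Fix $\gamma_1\in(\gamma,-\chi(\mu))$. By the definition of $\chi$ and monotone convergence, there are $s,q,r$ and $c>0$ such that the bounded functions $g_a:=\max\{\ell^{\,a}_{s,q},-c\}$, $a\in\{r,2r\}$, satisfy $\ip{g_{2r}}\mu<-\gamma_1s$.

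Let $\pr_x$ be the law of the chain $(X_n)$ with kernel $T_s$ started at $x$. By Birkhoff's theorem, $n^{-1}\sum_{k<n}g_{2r}(X_k)$ converges $\pr_\mu$-a.s., and the limit is less than $-\gamma_1s$ with positive probability. Hence there are $x_0\in\supp\mu$, $c_1\ge0$ and $\varepsilon>0$ with $\pr_{x_0}(\mathcal A_{2r})\ge3\varepsilon$, where
$$\mathcal A_a:=\Big\{(x_n):\ \sum_{k<n}g_a(x_k)\le c_1-\gamma_1sn\ \text{ for all }n\Big\}.$$

Let $(X_n,X_n')$ be a Markov coupling whose kernel is optimal for $\rho^q$, started at $(x,x')$. Put $d_n:=\rho(X_n,X_n')$ and $\zeta:=\inf\{n:d_n\ge r\}$. For either value of $a$, the process
$$d_n^{\,q}\exp\Big(-q\sum_{k<n}g_a(X_k)\Big),$$
stopped at $\zeta$, is a non-negative supermartingale. With probability at least $1-\varepsilon$ it never exceeds $d_0^{\,q}/\varepsilon$. If in addition $(X_n)\in\mathcal A_a$, then $d_n\le He^{-\gamma_1sn}d_0$ for $n\le\zeta$, where $H:=e^{c_1}\varepsilon^{-1/q}$. When $Hd_0<r$, this forces $\zeta=\infty$. Thus $Hd_0<r$ implies
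\begin{equation}\label{e:stable}
\pr\big((X_n)\in\mathcal A_a\text{ and }d_n\le He^{-\gamma_1sn}d_0\text{ for all }n\big)\ge\pr_x(\mathcal A_a)-\varepsilon.
\end{equation}

Let $O:=B(x_0,r/(2H))$ and $x\in O$. Apply \eqref{e:stable} to the pair $(x_0,x)$ with $a=2r$. On the event in \eqref{e:stable} we have $B(X_n',r)\subset B(X_n,2r)$ for all $n$, so $(X_n')\in\mathcal A_r$. Hence $\pr_x(\mathcal A_r)\ge2\varepsilon$.

Now apply \eqref{e:stable} to any $(x,x')\in O\times O$ with $a=r$. It gives $\Pi(sn;x,x';He^{-\gamma_1sn}\rho(x,x'))\ge\varepsilon$ for all $n$. This suffices, since $\gamma_1>\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemma \ref{l:ball} gives (d)$\Rightarrow$(c). Theorem \ref{t:harris} and \eqref{e:reg} give (b)$\Rightarrow$(a).

\emph{(c)$\Rightarrow$(b).} Let $x_0$ be the accessible point, and choose $r\le1/2$ with $B(x_0,3r)\subset O$. Put
\begin{equation}\label{e:AU}
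A:=B(x_0,r),\qquad U:=\{(u,v):u\in A,\ \rho(u,v)\le2r\}.
\end{equation}
Then $A\times A\subset U\subset O\times O$. By accessibility, product couplings satisfy the hypothesis of Lemma \ref{l:loc} for $K=K_R$.

\emph{(a)$\Rightarrow$(d) and the rate.} By Lemma \ref{l:erg}, the semigroup is $V$-exponentially ergodic. Testing \eqref{e:unif} against $(r-\rho(\cdot,x_0))^+$ shows that every $x_0\in\supp\mu_*$ is accessible. If $\theta$ is a growth bound, we may take $q\le p_0$ in \eqref{e:growth}, and then
$$\ell_{t,q}\le\ln C+\theta t+\kappa\ln(2V).$$
Integrating, dividing by $t$ and letting $t\to\infty$ gives $\chi(\mu_*)\le\theta$. Hence $\chi(\mu_*)\le\omega<0$, which proves (d) and also (e). In the chain (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a), the rate can be taken arbitrarily close to $-\chi(\mu_*)$. Therefore $\omega\le\chi(\mu_*)$.

\emph{(e)$\Rightarrow$(b).} Take a ball $O$ with centre $x_0$ from Lemma \ref{l:ball}. For $h\in\R$, write $(x,y)\xrightarrow{h}(u,v)$ if, for all neighbourhoods $O_1$ of $u$ and $O_2$ of $v$, there are $s,t\ge0$ with $t-s=h$ and $P_s(x,O_1)P_t(y,O_2)>0$. By the Feller property, $P_t(\cdot,O')$ is lower semicontinuous for every open $O'$. Consequently arrows can be composed, and their labels add up. We make three observations.

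First, for every $z$, the averages $t^{-1}\int_0^t\delta_zP_s\,ds$ are tight. Their limit points as $t\to\infty$ are invariant, so they converge to the unique invariant measure. Thus each neighbourhood of $x_0$ is charged by $\delta_zP_t$ for some $t$. It follows that $(z,z)\xrightarrow0(x_0,x_0)$. It also follows that every pair has an arrow, with some label, to a point of $O\times O$.

Second, let $(u,v)\in O\times O$. By \eqref{e:contr} and \eqref{e:lyap}, there are $R'$, times $t_n\to\infty$ and pairs
$$(u_n,v_n)\in K_{R'}\cap(\supp\delta_uP_{t_n}\times\supp\delta_vP_{t_n})$$
with $\rho(u_n,v_n)\to0$. By compactness they accumulate at some $(z,z)$. Hence $(u,v)\xrightarrow0(z,z)\xrightarrow0(x_0,x_0)$.

Third, the clock may stay silent. So $(x_0,x_0)\xrightarrow h(x_0,S_hx_0)$ and $(x_0,x_0)\xrightarrow{-h}(S_hx_0,x_0)$ for $h\ge0$. For small $h$ we have $S_hx_0\in O$. By the second observation, $(x_0,x_0)\xrightarrow h(x_0,x_0)$ for all small $|h|$, and then, by composition, for all real $h$.

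Together these observations give $(x,y)\xrightarrow0(x_0,x_0)$ for every pair. With $A$ as in \eqref{e:AU}, the open sets $\{(x,y):P_t(x,A)P_t(y,A)>\eta\}$, for $t\ge0$ and $\eta>0$, therefore cover the compact set $K_R$. A finite subcover provides the hypothesis of Lemma \ref{l:loc}.
\end{proof}

\section{Explicit conditions for exponential ergodicity}\label{s:expl}
Let $J$ be a stochastic kernel on $Y$. Let $\lambda_{ij}:Y^2\to\R_+$ be Borel functions such that $\lambda_i(y):=\sum_j\lambda_{ij}(y,u)$ does not depend on $u$ and is at most $\lambda$. Define $W$ by
\begin{equation}\label{e:W}
\lambda Wf(y,i)=\int_Y\sum_j\lambda_{ij}(y,u)f(u,j)\,J(y,du)+(\lambda-\lambda_i(y))f(y,i).
\end{equation}
Thus $\Psi$ jumps with intensity $\lambda_i(y)$, and the new index may depend on both the old and the new position. The choice $\lambda_{ij}\equiv\lambda\pi_{ij}$ gives the model of \cite{chw}. The choice $\lambda_{ij}(y,u)=\lambda(y)\pi_{ij}(u)$ gives the process of \cite{cz}. Recall that $\Phi$ records all rings, including those at which nothing happens.

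\subsection{The criterion and its sharpness}
We assume that the following hold for some $p\in(0,1]$, $y^*\in Y$, $\tilde a>0$ and $\tilde b,\tilde l\ge0$.
\begin{enumerate}[label=(B\arabic*)]
\item\label{b1} $J\rho_Y(\cdot,y^*)^p\le\tilde a^p\rho_Y(\cdot,y^*)^p+\tilde b$.
\item\label{b2} There is a kernel $Q_J$ on $Y^2$ such that $Q_J((y,y'),\cdot)$ is a subcoupling of $J(y,\cdot)$ and $J(y',\cdot)$, and
$$Q_J\rho_Y^p\le\tilde a^p\rho_Y^p,\qquad Q_J1\ge1-\tilde l\rho_Y^p.$$
\item\label{b3} $\sum_j|\lambda_{ij}(y,u)-\lambda_{ij}(y',u')|\le\tilde l\big(\rho_Y(y,y')^p+\rho_Y(u,u')^p\big)$ for all $i,y,y',u,u'$.
\item\label{b4} There is $h\in\R^I$ such that, with $c_{ij}:=\ln(\tilde aL_j)+h_j-h_i$,
$$\sup_{i,y,u}\Big(\alpha_i+\sum_j\lambda_{ij}(y,u)c_{ij}\Big)<0.$$
\end{enumerate}
Correctors such as $h$ are a familiar device for switching systems; compare \cite{tm}. The rates are bounded and $e^{qc}-1=qc+O(q^2)$. Hence, for all small $q\in(0,p]$,
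\begin{equation}\label{e:q}
\gamma_q:=-\sup_{i,y,u}\Big(q\alpha_i+\sum_j\lambda_{ij}(y,u)(e^{qc_{ij}}-1)\Big)>0.
\end{equation}
Put $V_q(y,i):=1+\rho_Y(y,y^*)^q$.

\begin{thm}\label{t:expl}
Assume \ref{h1} and \ref{b1}--\ref{b4}, and let $q\in(0,p]$ satisfy \eqref{e:q}. Then \ref{h2} holds, and $V_q$ is a Lyapunov function for both $\{P_t\}$ and $\{P^n\}$. For each of these semigroups, exponential contractivity and $V_q$-exponential ergodicity are both equivalent to the following condition:
\begin{equation}\label{e:M}
\text{for all }r,R>0\text{ there is }t\in\T\text{ with }\inf_{(x,x')\in K_R}\Pi(t;x,x';r)>0.
\end{equation}
\end{thm}

Condition \eqref{e:M} is not automatic. It fails for $Y=[0,1]$, the trivial flow and $J(y,\cdot)=(1-y)\delta_0+y\delta_1$, although the other hypotheses hold with $\tilde a=1/2$.

To give sufficient conditions, draw an edge $i\to j$ when $\inf\lambda_{ij}>0$. Call $j_0$ a \emph{root} if it can be reached from every other index along edges. We shall also use the following condition from \cite{chw}:
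\begin{equation}\label{e:eta}
\eta:=\inf_{y,y'}Q_J\big((y,y'),\{\rho_Y\le\tilde a\rho_Y(y,y')\}\big)>0.
\end{equation}

\begin{prop}\label{p:M}
Under the assumptions of Theorem \ref{t:expl}, $\{P_t\}$ satisfies \eqref{e:M} in each of the following cases:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item some root $j_0$ has $\alpha_{j_0}<0$;
\item there is a root, every $\lambda_{ij}$ with zero infimum vanishes identically, and \eqref{e:eta} holds;
\item $L_i$ and $\alpha_i$ do not depend on $i$, \ref{b4} holds with $h=0$, \eqref{e:eta} holds, and the sums $\sum_j\lambda_{ij}(y,u)\wedge\lambda_{i'j}(y',u')$ are bounded below by some $\delta_0>0$.
\end{enumerate}
If \eqref{e:eta} holds and $\lambda_{ij}\equiv\lambda\pi_{ij}$ for a stochastic matrix with a single, aperiodic recurrent class, then $\{P^n\}$ satisfies \eqref{e:M}.
\end{prop}

Both results are proved in Section \ref{s:proofs}. Case (iii) gives exponential ergodicity for processes of the form considered in \cite{cz}. For $J(y,\cdot)=\delta_y$ and $\tilde a=L_i=1$, the on--off criterion of \cite[Theorem 1.5]{ch} yields \ref{b4} with a two-valued $h$, and case (i) applies. For the model of \cite{chw} we obtain the following.

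\begin{cor}\label{c:chw}
Let $\lambda_{ij}\equiv\lambda\pi_{ij}$, where $[\pi_{ij}]$ is a stochastic matrix with a unique invariant probability vector $\nu$. Assume \ref{h1}, \ref{b1}, \ref{b2}, \eqref{e:eta} and \eqref{e:new}. Then, for all small $q>0$, the semigroup $\{P_t\}$ is exponentially contractive and $V_q$-exponentially ergodic. The same holds for $\{P^n\}$ if the recurrent class of $[\pi_{ij}]$ is aperiodic. If $p=1$, $L_i=L$, $\alpha_i=\alpha$ and \eqref{e:old} holds, one can take $q=1$.
\end{cor}
\begin{proof}
Put $g_i:=\alpha_i+\lambda\sum_j\pi_{ij}\ln(\tilde aL_j)$, so that $\sum_i\nu_ig_i=\Lambda$. Since $\nu$ is unique, the range of $\pi-\mathrm{Id}$ consists of all vectors orthogonal to $\nu$. Hence there is $h$ with $g_i+\lambda(\pi h-h)_i=\Lambda$ for all $i$, which gives \ref{b4}. Every recurrent index is a root, so Theorem \ref{t:expl} and Proposition \ref{p:M} apply. For $h=0$ and $q=1$, condition \eqref{e:q} is \eqref{e:old}.
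\end{proof}

Since $\ln x\le x-1$, condition \eqref{e:old} implies \eqref{e:new}. The corollary therefore contains \cite[Theorem 6.1]{chw}. It does not need the integrability condition (A2), the comparison of semiflows (A4), the Feller-type assumptions or the lower bound on $c$ imposed there. The positive column in (A5) is replaced by conditions on $[\pi_{ij}]$ that are necessary, because the index is itself a Markov process. The threshold \eqref{e:new} is exact, as we now show.

\begin{ex}\label{x:sharp}
Fix any $\lambda,\tilde a>0$, $L_i\ge1$, $\alpha_i\in\R$ and $[\pi_{ij}]$ with a unique $\nu$, such that $\Lambda\ge0$. Let $Y$ be the $\ell^1$-space with basis $\{e_k,f_k:k\in\n_0\}$. Define linear maps by
\begin{gather*}
S_i(t,e_k)=e^{\alpha_it}\big(e^{-2^kt}e_k+L_i(1-e^{-2^kt})f_k\big),\qquad S_i(t,f_k)=e^{\alpha_it}f_k,\\
we_k=wf_k=\tilde ae_{k+1}.
\end{gather*}
The $S_i$ are strongly continuous semigroups that satisfy \ref{h1}. Put $J(y,\cdot)=\delta_{wy}$ and $Q_J((y,y'),\cdot)=\delta_{(wy,wy')}$. Then \ref{b1}, \ref{b2} and \eqref{e:eta} hold with $p=1$ and $y^*=0$. The measure $\delta_0\otimes\nu$ is invariant for $\Phi$ and $\Psi$.

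Start at position $e_0$, and let $i_k$ and $t_k$ be the successive indices and holding times. The position $Y_n$ after $n$ jumps satisfies
$$\|Y_n\|=\prod_{k<n}\tilde ae^{\alpha_{i_k}t_k}\big(L_{i_k}-(L_{i_k}-1)e^{-2^kt_k}\big).$$
By the Borel--Cantelli lemma, $2^kt_k\to\infty$ a.s. The ergodic theorem then gives $n^{-1}\ln\|Y_n\|\to\Lambda/\lambda$ a.s. Likewise, the position $Y(t)$ of $\Psi$ satisfies $t^{-1}\ln\|Y(t)\|\to\Lambda$.

Exponential ergodicity of $\Phi$ or $\Psi$ would make $\ew(\|Y_n\|\wedge1)$ or $\ew(\|Y(n)\|\wedge1)$, respectively, decay exponentially. By Borel--Cantelli, the corresponding limit would be negative. Hence neither process is exponentially ergodic.
\end{ex}

\subsection{Jumps given by an iterated function system}
Let $J(y,\cdot)=\int_\Theta\delta_{w_\theta(y)}\,p_\theta(y)\,\vartheta(d\theta)$, where $w_\theta(y)$ and the probability densities $p_\theta(y)$ are jointly measurable. Assume \ref{h1} and \ref{b3}. Assume also that the maps $w_\theta$ have a common Lipschitz constant, of any size, and that
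$$\int_\Theta|p_\theta(y)-p_\theta(y')|\,\vartheta(d\theta)\le\tilde l\rho_Y(y,y')^p.$$
In this subsection \ref{b4} is not assumed.

Each ring selects a mark, which is either a pair $(\theta,j)$ or an instruction to stay. The mark acts by $(y,i)\mapsto(w_\theta(y),j)$ or by the identity, respectively. Its law is $p$-H\"older in total variation as a function of the current state, so \ref{h2} holds. The rings and marks up to time $t$ define a random map $\varphi_t:X\to X$ with $\Psi(t)=\varphi_t(\Psi(0))$.

Let $\lip\varphi_t(x)$ be the limit, as $r\downarrow0$, of the Lipschitz constant of $\varphi_t$ on $B(x,r)$. For smooth systems this is the norm of the derivative. The top Lyapunov exponent of an invariant probability measure $\mu$ of $\{P_t\}$ is
$$\chi_{\rm top}(\mu):=\inf_{t>0}t^{-1}\ew_\mu\ln\lip\varphi_t(\Psi(0)).$$

\begin{prop}\label{p:ifs}
We have $\chi(\mu)\le\chi_{\rm top}(\mu)$. In particular, suppose that $\{P_t\}$ has a Lyapunov function $V$ with compact sublevel sets and a unique invariant probability measure $\mu$, and that $\chi_{\rm top}(\mu)<0$. Then $\{P_t\}$ is $V$-exponentially ergodic.
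\end{prop}
\begin{proof}
Fix $t$. The Lipschitz constants of $\varphi_s$, $s\le t$, are bounded by $\mathcal L:=c^{N(t)+1}$ for some $c=c(t)\ge1$. This variable has all moments. Run the processes from $u$ and $v$ with the same clock, and couple their marks maximally. The marks differ somewhere in $[0,t]$ with probability at most $c'\rho(u,v)^p$, where $c'$ is a constant multiple of $\ew[N(t)\mathcal L^p]$. For $q<p_0$ and distinct $u,v\in B(x,r)$, it follows that
$$\frac{D_q(t;u,v)^q}{\rho(u,v)^q}\le\ew_u\big[\operatorname{Lip}(\varphi_t|_{B(x,r)})^q\big]+c'(2r)^{p-q}.$$
By the same coupling and the Cauchy--Schwarz inequality, replacing $\ew_u$ by $\ew_x$ costs at most $(c'r^p\,\ew\mathcal L^{2q})^{1/2}$. Letting $r\downarrow0$ gives $e^{q\ell_{t,q}(x)}\le\ew_x[\lip\varphi_t(x)^q]$. By Jensen's inequality,
$$\ip{\ell_{t,q}}\mu\le q^{-1}\ln\ew_\mu\big[\lip\varphi_t(\Psi(0))^q\big].$$
As $q\downarrow0$, the right-hand side tends to $\ew_\mu\ln\lip\varphi_t(\Psi(0))$. This proves the first claim. The second follows from Theorem \ref{t:main}(e).
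\end{proof}

\subsection{Proofs of Theorem \ref{t:expl} and Proposition \ref{p:M}}\label{s:proofs}
\begin{proof}[Proof of Theorem \ref{t:expl}]
Write $\gamma:=\gamma_q$ and $m_i:=\lambda-\gamma-q\alpha_i$. Condition \eqref{e:q} says that
\begin{equation}\label{e:mi}
\sum_j\lambda_{ij}(y,u)(\tilde aL_j)^qe^{qh_j}\le e^{qh_i}\big(m_i-\lambda+\lambda_i(y)\big)\quad\text{for all }i,y,u.
\end{equation}
In particular $m_i>0$ and $q\alpha_i<\lambda$. Below, $c$ denotes finite constants that may change from line to line.

\emph{Step 1: one flow and one jump.} We use the standard adapted metrics
$$\rho_i(y,y'):=\sup_{t\ge0}e^{-\alpha_it}\rho_Y(S_i(t,y),S_i(t,y')).$$
They satisfy $\rho_Y\le\rho_i\le L_i\rho_Y$, and $S_i(t,\cdot)$ has Lipschitz constant at most $e^{\alpha_it}$ for $\rho_i$. Put
$$F(y,i):=e^{qh_i}\rho_i(y,y^*)^q,\qquad\widehat F(y,y',i):=e^{qh_i}\rho_i(y,y')^q.$$
Cutting $[0,t]$ into intervals of length at most one shows that $\rho_i(S_i(t,y^*),y^*)\le c(1+t)e^{\alpha_i^+t}$. By Jensen's inequality, \ref{b1} (with another $\tilde b$) and the first bound in \ref{b2} hold with $q$ in place of $p$. Using \eqref{e:mi}, we get, at points with index $i$,
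\begin{equation}\label{e:F}
F\circ S_t\le e^{q\alpha_it}F+c(1+t)e^{q\alpha_i^+t},\qquad\lambda WF\le m_iF+c.
\end{equation}

Identify $Y^2\times I$ with the set of pairs in $X^2$ that have a common index, and let $S_t$ act on both points. Define a subcoupling kernel $Q$ of $W$ on this set by
\begin{align*}
\lambda Qf(y,y',i):={}&\int\sum_j\big(\lambda_{ij}(y,u)\wedge\lambda_{ij}(y',u')\big)f(u,u',j)\,Q_J((y,y'),du\times du')\\
&+\big(\lambda-\lambda_i(y)\vee\lambda_i(y')\big)f(y,y',i).
\end{align*}
Conditions \ref{b2} and \ref{b3} give $\lambda(1-Q1)\le\tilde l(\lambda+2+\tilde a^p)\rho_Y^p$ and $Q\rho_Y^p\le c\rho_Y^p$. Completing $Q$ to a coupling proves \ref{h2}, which is trivial for pairs with different indices. Using \eqref{e:mi} and $\rho_Y^p\wedge1\le\rho_Y^q$, we also get
\begin{equation}\label{e:Fhat}
\widehat F\circ S_t\le e^{q\alpha_it}\widehat F,\qquad\lambda Q\widehat F\le m_i\widehat F,\qquad1-Q1\le c\widehat F.
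\end{equation}

\emph{Step 2: the Lyapunov function.} Put $a:=\max_im_i/(m_i+\gamma)<1$. Integrating \eqref{e:F} gives $PF\le aF+c$.

In continuous time, $P_t$ is the increasing limit of the kernels given by $P_t^{(0)}:=0$ and
$$P_t^{(n+1)}f:=e^{-\lambda t}f\circ S_t+\int_0^t\lambda e^{-\lambda s}\big(WP^{(n)}_{t-s}f\big)\circ S_s\,ds.$$
Suppose that $P_t^{(n)}F\le e^{-\gamma t}F+c_1$ for all $t\le1$. By \eqref{e:F} and the identity
$$e^{(q\alpha_i-\lambda)t}+\int_0^tm_ie^{(q\alpha_i-\lambda)s}e^{-\gamma(t-s)}\,ds=e^{-\gamma t},$$
we then have $P_t^{(n+1)}F\le e^{-\gamma t}F+c_2+(1-e^{-\lambda})c_1$ for $t\le1$. Here $c_2$ comes from the additive terms in \eqref{e:F} and depends on neither $n$ nor $c_1$. The choice $c_1=e^\lambda c_2$ closes the induction. Iterating over unit intervals gives $P_tF\le e^{-\gamma t}F+c$ for all $t$. Since $1+F$ is comparable with $V_q$, the latter is a Lyapunov function for both semigroups.

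\emph{Step 3: nearby pairs.} Let $Q_t$ be the semigroup of the two-point process that follows $S_t$, uses a single clock, and at each ring moves according to $Q$ or is killed with probability $1-Q1$. It is a subcoupling of $P_t$. The computation of Step 2, now without additive terms, gives $Q_t\widehat F\le e^{-\gamma t}\widehat F$. By \eqref{e:Fhat},
$$1-Q_t1=\lambda\int_0^tQ_s(1-Q1)\,ds\le c\widehat F.$$
Similarly, the subcoupling $\widetilde Qf:=\int_0^\infty\lambda e^{-\lambda t}(Qf)\circ S_t\,dt$ of $P$ satisfies $\widetilde Q^n\widehat F\le a^n\widehat F$ and
$$1-\widetilde Q^n1=\sum_{k<n}\widetilde Q^k(1-\widetilde Q1)\le c\widehat F.$$
Hence there is $r\in(0,1)$ such that, from every pair in $\{\rho\le r\}$, these subcouplings keep mass at least $1/2$ at all times. Since $\widehat F$ is comparable with $\rho_Y^q$, Markov's inequality shows that $\{\rho\le r\}$ is contracting for both semigroups.

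\emph{Step 4: the equivalence.} If \eqref{e:M} holds, then Lemma \ref{l:loc} with $A=X$ and Theorem \ref{t:harris} give $\omega<0$. By Lemma \ref{l:erg}, this implies $V_q$-exponential ergodicity. The latter implies \eqref{e:M}, by \eqref{e:unif} and the bound $\Pi(t;x,x';r)\ge1-d_{FM}(\delta_xT_t,\delta_{x'}T_t)/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:M}]
We first make the indices agree at a fixed time, with a probability that is bounded below over all initial pairs. In cases (i) and (ii), two independent copies both have a given root $j_0$ as their index at time $1$ with such a probability. In case (iii), use exactly one common ring in $[0,1]$, draw the new positions independently, and couple the indices maximally. For $\{P^n\}$, take a recurrent $j_0$ and an $n$ with $(\pi^n)_{ij_0}>0$ for all $i$.

If the initial pair lies in $K_R$, then by \eqref{e:lyap} we keep at least half of this lower bound after restricting to a sufficiently large $K_{R'}$. On that set $\rho_Y$ is bounded. By \eqref{e:glueP}, it now suffices to prove the following claim. For every $\delta>0$, there is a time at which some subcoupling keeps the indices equal, multiplies $\rho_Y$ by at most $\delta$, and has mass bounded below uniformly in the initial positions.

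In case (i), let the clock stay silent for a long time. In the other cases, use $Q_t$ and retain only the histories in which every ring produces a jump into the set in \eqref{e:eta}. Consider such a history with $n$ jumps, indices $i_0,\dots,i_n$ and sojourn times $t_0,\dots,t_n$ summing to $t$. It multiplies $\rho_Y$ by at most
\begin{equation}\label{e:factor}
\tilde a^n\prod_{k=0}^nL_{i_k}e^{\alpha_{i_k}t_k}.
\end{equation}

In case (iii), fix any $i$ and take $n=\lfloor\lambda_i(y^*)t\rfloor$. By \ref{b4}, the factor \eqref{e:factor} tends to $0$ as $t\to\infty$. The retained histories with $n$ jumps have mass at least $e^{-\lambda t}(\eta\delta_0t)^n/n!$.

In case (ii), the retained histories have density at least $e^{-\lambda t}\eta^n\prod_{k=1}^n\inf\lambda_{i_{k-1}i_k}$ with respect to Lebesgue measure on the jump times. This lower bound defines a measure that does not depend on the initial positions. Consider the Markov jump process on $I$ with the constant rates $\lambda_{ij}(y^*,y^*)$, jumps from $i$ to $i$ included. The law of its history is absolutely continuous with respect to that measure. Since there is a root, this process has a unique invariant vector $\nu$. Along its paths, $t^{-1}$ times the logarithm of \eqref{e:factor} tends a.s.\ to
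$$\sum_i\nu_i\Big(\alpha_i+\sum_j\lambda_{ij}(y^*,y^*)\ln(\tilde aL_j)\Big).$$
This number is negative by \ref{b4}, because the terms containing $h$ cancel under $\nu$. So, for large $t$, the histories with factor at most $\delta$ have positive measure, as required.

For $\{P^n\}$, use $\widetilde Q^n$ in the same way. The retained mass is at least $\eta^n$ times the probability that $\prod_{k<n}\tilde aL_{i_k}e^{\alpha_{i_k}t_k}\le\delta$. Here $(i_k)$ is the chain with matrix $[\pi_{ij}]$, and the $t_k$ are independent exponential times with rate $\lambda$. This probability tends to $1$, by the ergodic theorem and \ref{b4}.
\end{proof}

\end{document}
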